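# Scheduling with a Processing Time Oracle Needs Three Phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ jobs on a single machine, each of hidden length $p$ or $p+x$, where a test of unit duration reveals the length of one job. The aim is to minimize the competitive ratio for the total completion time. Dufossé, Dürr, Nadal, Trystram and Vásquez conjectured that some optimal strategy performs all its tests before it executes any untested job. We show that this is false, both for adaptive and for non-adaptive strategies. However, one more phase always suffices: for all $n$, $p$ and $x$, and in both models, some optimal strategy executes untested jobs, then tests, and then executes the remaining jobs. Such strategies can be found in time polynomial in $n$. We also give the limit of the optimal ratio in closed form, and prove that it is the same in the two models.

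## 1 Introduction

Suppose that a repair shop has a backlog of devices, each needing either a quick fix or a lengthy one. Customers wait least if the quick fixes are done first, but the devices look alike. A diagnosis tells the two kinds apart. It does nothing to repair the device, though, and everybody waits while it runs. The shop must therefore decide how many diagnoses to make, and when. Dufossé, Dürr, Nadal, Trystram and Vásquez [5] formalized this as **scheduling with a processing time oracle**.

In their model, $n$ jobs are run without preemption on one machine. Each job is **short**, of length $p$, or **long**, of length $p+x$, where $p,x>0$ are known. The length of a job is revealed when it is executed, or earlier by a **test**, which occupies the machine for one time unit. The cost of a schedule is the sum of the completion times. The **competitive ratio** of a strategy is the worst-case ratio between its cost and the best cost achievable with known lengths. As in [5], all strategies are deterministic.

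A strategy is **postponing** if it executes a tested short job at once, and leaves the tested long jobs to the end. A **non-adaptive** strategy is a postponing strategy given by a word in $\{T,E\}^n$, which says for each job in turn whether it is tested or executed untested. An **adaptive** strategy may base each decision on all lengths seen so far.

A test seems most useful early, while many jobs can still overtake a long one. This suggests **two-phase** strategies, which never test after executing an untested job. Supported by experiments, Dufossé *et al.* conjectured that a two-phase strategy is optimal for all $n,p,x$ in both models [5, Conjecture 1]. They showed how to compute the best two-phase strategy, in time $O(n^2)$ in the non-adaptive model and $O(n^3)$ in the adaptive one. They also found the limit of its ratio in the non-adaptive model. The optimality of these strategies rests on the conjecture, and so does their proof that postponing is optimal.

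**Our results.** We disprove the conjecture in both models. For $n=18$, $p=1000$ and $x=3$, a non-adaptive strategy beats every adaptive two-phase strategy. The reason is that finishing a job first makes all subsequent tests cheaper. The adversary can punish this only by revealing short jobs, which makes the remaining tests cheaper still.

We then determine the correct structure. Call a postponing strategy **three-phase** if it executes a fixed number of untested jobs, then tests some jobs, and then executes all others. We prove that a three-phase strategy is optimal for all $n,p,x$ in both models. In particular, adaptivity is needed only to decide when to stop testing. Optimal strategies can be computed with $O(n^3)$ arithmetic operations in the non-adaptive model, and $O(n^3\log n)$ in the adaptive one.

Finally, for fixed $p$ and $x$, we determine the optimal ratio up to an $O(1/n)$ term. It is the same in both models. It agrees with the formula of [5] unless $x>2$ and $p$ exceeds an explicit threshold, and in that case it is strictly smaller. The numerical improvement is small, but it persists as $n$ grows.

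**Other related work.** Paying to reveal uncertain input goes back to Kahan [9]; Erlebach and Hoffmann [7] survey the area. Levi, Magnanti and Shaposhnik [10] study informative tests for independent and identically distributed jobs, a setting in which it is optimal to test first. Dürr, Erlebach, Megow and Meißner [6] introduced an adversarial model in which a test may shorten a job. Variants and recent results appear in [1, 2, 4, 11].

**Organization of the paper.** Section 2 contains the counterexample and our main tool, a relaxed game. Sections 3 and 4 treat adaptive and non-adaptive strategies, and Section 5 derives the limit of the ratio. Section 6 lists open questions.

## 2 The Game

With $\ell$ long jobs, the optimum cost is
$$\mathrm{opt}(\ell)=\frac{pn(n+1)+x\ell(\ell+1)}{2}.$$
Following [5], the **rank** of a test is the number of unfinished jobs when it is performed. An **inversion** is a pair consisting of a long job and a short job that is executed later. Idle time is useless, and without it the cost of a schedule exceeds the optimum by
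$$X=(\text{sum of the ranks of the tests})+x\cdot(\text{number of inversions}).$$
We call $X$ the **excess**.

We remove the quotient from the objective in the usual way [3]. Fix $\gamma\ge0$ and let $h(\ell)=\gamma x\ell(\ell+1)/2$. The **payoff** of a schedule is $X-h(\ell)$, and the **value** of a strategy is its largest payoff over all instances. Then
$$\text{ratio}\le1+\gamma\iff\text{value}\le\gamma pn(n+1)/2.\tag{1}$$
If $1+\gamma$ is the optimal ratio, every strategy of minimum value is therefore optimal. So it is enough to study strategies of minimum value for an arbitrary $\gamma$.

The next lemma is proved in [5, Lemma 2] assuming the conjecture. We also compare a waiting long job with an unexamined one, but need no assumption.

**Lemma 1.** *Some postponing strategy has minimum value among all adaptive strategies.*

*Proof.* Move a tested short job to just after its test. Each job it overtakes loses $p$, while the moved job gains at least $p$ for each of them. So we may assume that tested short jobs are executed at once.

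Suppose that $u$ jobs are unexamined, $d$ tested long jobs are waiting, and $k$ long jobs are finished. Charge each inversion when its short job is executed, and let $V(u,d,k)$ be the remaining payoff under optimal postponing play. Then $V(0,d,k)=-h(d+k)$. For $u\ge1$, writing $Z=xk+V(u-1,d,k)$, we have
$$V(u,d,k)=\min\Big\{\max\{Z,V(u-1,d,k+1)\},\ \ u+d+\max\{Z,V(u-1,d+1,k)\}\Big\}.\tag{2}$$

We claim that $V(u,d,k+1)\ge V(u,d+1,k)$. For $u=0$ we have equality. For $u\ge1$, applying the induction hypothesis twice gives
$$\begin{aligned}
V(u,d,k+1)&\ge\max\{x(k+1)+V(u-1,d,k+1),\ V(u-1,d+1,k+1)\}\\
&\ge\max\{xk+V(u-1,d+1,k),\ V(u-1,d+1,k+1)\}\\
&\ge V(u,d+1,k).
\end{aligned}$$
The only further move of an unrestricted strategy is to execute a waiting job. This leads from $(u,d+1,k)$ to $(u,d,k+1)$ at no charge. By the claim and induction on $2u+d$, allowing this move does not change $V$. ∎

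### 2.1 Why two phases fail

**Proposition 2.** *Let $n=18$, $p=1000$ and $x=3$. The non-adaptive strategy $ET^7E^{10}$ has a smaller competitive ratio than every adaptive two-phase strategy, postponing or not.*

*Proof.* Under $ET^7E^{10}$, each test has rank 17 minus the number of short jobs found by earlier tests. A tested short job followed by $k$ tests thus saves $k$ in ranks. It also forms at most one inversion, with the first job. The 11 untested jobs form at most $5\cdot6$ inversions among themselves. Hence
$$X\le7\cdot17+\sum_{k=0}^{6}\max\{3-k,0\}+3\cdot30=215.$$

Now take any two-phase strategy. The adversary answers "long" to every test until some job has been executed, and "short" to every later test. Let $d$ and $c$ be the numbers of long and short answers. Both are final by the time of the first untested execution.

If $c=0$, the adversary makes the first $\lceil m/2\rceil$ of the $m=18-d$ untested jobs long, and the others short. Then
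$$X\ge18(18-m)+3\lfloor m^2/4\rfloor\ge\frac{3(m-12)^2+861}{4}>215,$$
so $X\ge216$ by integrality.

If $c\ge1$, the first executed job is a tested long job $J$, and $d\ge1$. Suppose that $k\ge1$ long jobs are finished when the $i$-th short answer is given. That test has rank at least $19-i-k$, and its job forms at least $k$ inversions. Together these contribute at least $21-i$.

Consider $J$ and the untested jobs. There are $m=18-t$ of them, where $t=c+d-1$. The adversary makes exactly the first $\lceil m/2\rceil$ of them long. Since $21-i\le18$ for $i\ge3$,
$$X\ge18d+\sum_{i=1}^{c}(21-i)+3\lfloor m^2/4\rfloor
\ge17+\sum_{i=1}^{t}(21-i)+\frac{3(m^2-1)}4=217+\frac{(t-13)^2}{4}.$$

The optimum always lies between $171\cdot1000$ and $171\cdot1003$. The claim follows because $215/1000<216/1003$. ∎

### 2.2 A relaxed game

In the upper bound above, we treated the first job as long when counting its inversions with tested jobs. We counted the inversions among untested jobs separately. We now turn this estimate into a game, and show that an adversary can enforce it.

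A position of the **relaxed game** is a triple $(r,d,a)$. Here $r$ is the number of untested jobs, executed or not, and $d$ is the number of tested long jobs. The **level** $a$ is the number of jobs that were executed untested. The game starts at $(n,0,0)$, and the strategy has three moves.

- If $a<r$, it may **raise** $a$ by one, for free.
- If $a<r$, it may **test**. It pays $r+d-a$, and $r$ decreases by one. The adversary either answers $L$, which increases $d$ by one, or answers $S$, which costs the strategy another $xa$.
- It may **stop**, and pay
$$G(r,d)=\max_{b\in\mathbb Z,\ b\ge0}\{xb(r-b)-h(d+b)\}.$$

Let $b(r,d)$ be the smallest maximizer, and let $g=x/(2+\gamma)$.

**Lemma 3.**

*(a) We have $b(r,d)\le r/2$, and a test lowers $b(r,d)$ by zero or one. If $b(r,d)\ge1$, then $r-\gamma d>1+\gamma$.*

*(b) The function $G(r,d)$ is non-increasing and concave in $d$.*

*(c) For $r\ge1$,*
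$$g(r-\gamma d-1-\gamma)\le G(r,d)-G(r-1,d)\le g\max\{r-\gamma d,0\}.$$

*Proof.* Passing from $b-1$ to $b$ changes the maximized expression by $x(r+1-\gamma d-(2+\gamma)b)$. So $b(r,d)$ is the largest positive integer $b$ with $(2+\gamma)b<r+1-\gamma d$, or zero if there is none. A test lowers the right-hand side by at most $1+\gamma$. This gives (a).

The monotonicity in (b) is clear. For concavity, take maximizers for $d-1$ and $d+1$, and use the floor and the ceiling of their average as two candidates for $d$. Since $xb(r-b)$ and $-h$ are concave, we get $2G(r,d)\ge G(r,d-1)+G(r,d+1)$.

For (c), let $\beta=G(r,d)-G(r-1,d)$, and first let $b=b(r,d)$. If $b=0$, then $\beta\le0$. Otherwise, using $b$ and $b-1$ as candidates for $G(r-1,d)$ gives
$$\beta\le xb\qquad\text{and}\qquad\beta\le x(r-b-\gamma(d+b)).$$
Averaging with weights in proportion $(1+\gamma):1$ yields the upper bound.

Now let $b=b(r-1,d)$. Using $b$ and $b+1$ as candidates for $G(r,d)$ gives
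$$\beta\ge xb\qquad\text{and}\qquad\beta\ge x(r-1-b-\gamma(d+b+1)).$$
The same averaging yields the lower bound. ∎

A run of a postponing strategy defines a play of the relaxed game, in which every untested execution is a raise.

**Lemma 4.** *Consider a postponing strategy.*

*(a) On every instance, its payoff is at most the total payment in the relaxed game.*

*(b) Suppose that, while $a<b(r,d)$, the adversary makes every untested executed job long and answers tests in any way. Then a position with $a=b(r,d)$ is reached, and the first such position has $r\ge\gamma d$. If all later jobs are short, the payoff is at least the total payment for stopping at that position.*

*Proof.* A test has rank $r+d-a$, and a tested short job forms at most $a$ inversions. If $b$ of the $r$ jobs that remain untested are long, they form at most $b(r-b)$ inversions among themselves. There are no other inversions, which proves (a).

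For (b), the run continues as long as $a<b(r,d)\le r/2$. By Lemma 3(a), each move lowers $b(r,d)-a$ by at most one, so this difference reaches zero. Before each test up to that moment we have $r-\gamma d>1+\gamma$, so $r\ge\gamma d$ after it.

Each short job tested so far forms exactly as many inversions as were paid for. The $a$ executed long jobs also precede the $r-a$ remaining short jobs, and $xa(r-a)-h(d+a)=G(r,d)$. Later tests only increase the payoff. ∎

## 3 Adaptive Strategies

We must show that raising the level between two tests is never necessary. Our adversary keeps a good sequence of future answers for every level that the strategy might choose. The difficulty is that these sequences may start differently, while the current test needs a single answer. It turns out to be enough to answer $L$ whenever the current level allows it.

**Theorem 5.** *For every $\gamma\ge0$, some three-phase strategy has minimum value among all adaptive strategies. If $x\le2+\gamma$, then $E^n$ is such a strategy, and its value is $G(n,0)$. Consequently, a three-phase strategy is optimal in the adaptive model for all $n,p,x$.*

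*Proof.* First let $x\le2+\gamma$, and let the adversary always answer $S$. By Lemma 3(c), a test changes the total payment for stopping by at least
$$r-a+xa-gr\ge(\min\{1,x\}-g)\,r\ge0.$$
By Lemmas 1 and 4(b), every strategy has value at least $G(n,0)$. By Lemma 4(a), $E^n$ attains this.

From now on let $x>2+\gamma$, so $g>1$. Let $W$ be the value of the relaxed game when all raises must precede all tests. By Lemma 4(a), some three-phase strategy has value at most $W$. We show that, even with unrestricted raises, the adversary can make the total payment for stopping at least $W$ at all times. Lemmas 1 and 4(b) then finish the proof.

Fix a position $(r,d,a)$, reached after paying $\pi$. Let $a\le k\le r$, and let $P\in\{S,L\}^t$ with $t\le r-k$. Let $F_k(P)$ be the total payment if the strategy raises to level $k$, receives the answers $P$, and stops. If the letters $L$ of $P$ are at positions $i_1<\dots<i_q$, then
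$$F_k(P)=\pi+\sum_{i=1}^{t}\big(r+d-i+1+(x-1)k\big)+\sum_{m=1}^{q}(t-i_m-xk)+G(r-t,d+q).\tag{3}$$
In particular, replacing a subword $SL$ by $LS$ adds one. Increasing $k$ by one adds $x-1$ for each $S$, and subtracts one for each $L$.

Write $P_t$ for the prefix of $P$ of length $t$. A word $P$ of length $r-k$ is **$k$-safe** if $F_k(P_t)\ge W$ for all $0\le t\le r-k$. We maintain the following invariant:

> For every $k$ with $a\le k\le r$, there is a $k$-safe word.

It holds initially by the definition of $W$, and a raise preserves it. Taking $t=0$ shows that stopping costs at least $W$ in total.

It remains to answer a test. Fix $k$ with $a\le k\le r-1$, and let $\delta=k-a$. The current test is paid at level $a$ rather than $k$. So we need a word $R$ of length $r-k$ that starts with our answer and satisfies, for all $t\ge1$,
$$F_k(R_t)+\delta\ge W\ \text{ if the answer is }L,\qquad F_k(R_t)-\delta(x-1)\ge W\ \text{ if it is }S.\tag{4}$$

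*Case 1*, some $a$-safe word $P$ starts with $L$. We answer $L$.

Let $Q$ be $k$-safe. If $Q$ starts with $L$, take $R=Q$. Otherwise obtain $R$ by moving the first $L$ of $Q$ to the front. If $Q$ has no $L$, change its first letter to $L$ instead. Whenever $Q_t$ contains an $L$, we have $F_k(R_t)\ge F_k(Q_t)\ge W$.

For the other values of $t$, we have $Q_t=S^t$ and $R_t=LS^{t-1}$. Let
$$z=F_a(LS^{t-1})-F_a(S^t)=t-1-xa+G(r-t,d+1)-G(r-t,d).\tag{5}$$
If $z\ge\delta(x-1)$, then
$$F_k(R_t)+\delta=F_k(Q_t)+z-\delta(x-1)\ge W.$$
Otherwise we compare with $P$. By (3) and the concavity in Lemma 3(b), each $L$ of $P_t$ after the first contributes at most $z<\delta(x-1)$. There are at most $t-1$ such letters. Hence
$$W\le F_a(P_t)\le F_a(R_t)+\delta(x-1)(t-1)=F_k(R_t)+\delta.$$

*Case 2*, every $a$-safe word starts with $S$. We answer $S$.

Let $P$ be $a$-safe. For $\delta=0$ take $R=P$. For $\delta\ge1$ take $R=S^{r-k}$. The expression in (4) then equals $F_a(S^t)+\delta(x-1)(t-1)$, so it suffices to show
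$$F_a(S^t)+(x-1)(t-1)\ge W.\tag{6}$$
This is clear if $P_t=S^t$. So let the first $L$ of $P$ be at position $s$, where $2\le s\le t$. Define $f(i)=F_a(LS^{i-1})$.

Moving this $L$ to the front of $P$ gives a word that is not $a$-safe. Prefixes of length at least $s$ only gain from the move, so $f(i_0)<W$ for some $1\le i_0<s$. On the other hand,
$$f(s)=F_a(P_s)+s-1\ge W+s-1.$$
Therefore $f(i)-f(i-1)>1$ for some $i$ with $2\le i\le s$.

We claim that all later increments of $f$ are at least $2-x$. By (3), the increment at $i$ is $\sigma(r-i+1)$, where
$$\sigma(\rho)=\rho+d+1+(x-1)a-\big(G(\rho,d+1)-G(\rho-1,d+1)\big).$$
Suppose that $\sigma(\rho)>1$ and $1\le\rho'<\rho$. If $\rho'\le\gamma(d+1)$, then Lemma 3(c) gives $\sigma(\rho')\ge0\ge2-x$. Otherwise it gives
$$\sigma(\rho')-\sigma(\rho)\ge(g-1)(\rho-\rho')-g(1+\gamma)\ge g-x\ge1-x.$$
This proves the claim.

It follows that $f(t)\ge W-(x-2)(t-s)$. By (5) and Lemma 3(b), we also have $F_a(S^t)\ge f(t)-(t-1)$. Thus the left-hand side of (6) is at least $W+(x-2)(s-1)\ge W$. ∎

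### 3.1 Computing an optimal strategy

**Proposition 6.** *An optimal adaptive three-phase strategy can be computed with $O(n^3\log n)$ arithmetic operations.*

*Proof.* Recurrence (2) has $O(n^3)$ states. By (1), it decides in time $O(n^3)$ whether the ratio $1+\gamma$ is achievable.

The smallest such $\gamma$ has the form $(A+xB)/\mathrm{opt}(\ell)$, with integers $0\le A,B\le n^2$ and $0\le\ell\le n$. These candidates form $O(n^3)$ arithmetic progressions, one for each pair $(B,\ell)$. We search them by the weighted median method [8]. In each round, take the median of the surviving part of each progression, weighted by the size of that part, and test the weighted median of these numbers. A round takes time $O(n^3)$ and discards at least a quarter of the candidates, so $O(\log n)$ rounds suffice.

Given $\gamma$, we solve the relaxed game without further raises for each level $a$, by backward induction over $(r,d)$. This takes time $O(n^3)$ in total. By the proof of Theorem 5, the best level gives an optimal strategy. ∎

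## 4 Non-adaptive Strategies

A non-adaptive strategy is determined by its number $j$ of tests and by their levels $a_1\le\dots\le a_j\le r$, where $r=n-j$. Let $w_i=j-i-xa_i$. In the relaxed game, changing the $i$-th answer from $S$ to $L$ adds $w_i$ to the payments for tests. Since $w_i$ is decreasing, the adversary gives its long answers first. Thus the largest relaxed payment is the maximum of
$$H(d,b)=\sum_{i=1}^{j}\big(n-i+1+(x-1)a_i\big)+\sum_{i=1}^{d}w_i+xb(r-b)-h(d+b)$$
over integers $0\le d\le j$ and $0\le b\le r$.

Let **instance $(d,b)$** be the one in which exactly the first $d$ tested jobs and the first $b$ untested jobs are long. Some worst instance has this form, by the exchange argument used for two-phase strategies in [5]. Indeed, among the tested jobs, or among the untested jobs, swapping a short job with a later long job cannot lower the excess. If $b\ge a_j$, then the payoff of instance $(d,b)$ is exactly $H(d,b)$.

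For an arbitrary strategy, $H$ may overestimate the value. We first show that this does not happen for a well-chosen one.

**Lemma 7.** *Among the non-adaptive strategies of minimum value, take one with the fewest tests. Its value is $\max H$.*

*Proof.* This is clear if $j=0$. Otherwise call the strategy $U$, and obtain $U^-$ by replacing its last test by an untested execution. Then $U^-$ has a strictly larger value. Let $(d,b)$ be a worst instance for $U^-$.

The replaced job is long in this instance. Otherwise $U$ would produce the same schedule with one additional test, and would have a larger payoff. Hence $b\ge a_j+1$.

For $U^-$, the quantities $r$ and $w_i$ become $r+1$ and $w_i-1$. Comparing $(d,b)$ with the instances $(d,b-1)$ and $(d+1,b-1)$ gives
$$\gamma(d+a_j+1)\le\gamma(d+b)\le r+2-2b\le r-2a_j,\tag{7}$$
$$w_{d+1}-1\le x(r+2-2b)\le x(r-2a_j)\qquad\text{if }d\le j-2.\tag{8}$$

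Now let $(d',b')$ maximize the function $H$ of $U$, with $b'$ as large as possible. It suffices to prove that $b'\ge a_j$, so suppose that $b'<a_j$. From $H(d',b'+1)<H(d',b')$ we get
$$r-2a_j+1\le r-2b'-1<\gamma(d'+b'+1)\le\gamma(d'+a_j).$$
Together with (7), this forces $d'\ge d+2$, so (8) applies. From $H(d'-1,b'+1)<H(d',b')$ we then obtain
$$x(r-2a_j+1)\le x(r-2b'-1)<w_{d'}\le w_{d+1}-1\le x(r-2a_j),$$
a contradiction. ∎

**Theorem 8.** *For all $n,p,x$, some strategy $E^aT^jE^{n-a-j}$ is optimal in the non-adaptive model. It can be found with $O(n^3)$ arithmetic operations.*

*Proof.* Let $1+\gamma$ be the optimal non-adaptive ratio, and take the strategy of Lemma 7. We may assume that $j\ge1$. By Lemma 4(a), it is enough to make all levels equal without increasing $\max H$.

Let $\lambda_i=j-i+G(r,i)-G(r,i-1)$. By Lemma 3(b), both $\lambda_i$ and $\lambda_i-xa_i$ are decreasing in $i$. After we maximize $H$ over $b$, passing from $d=i-1$ to $d=i$ adds $\lambda_i-xa_i$. So the best $d$ collects exactly the positive increments, and
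$$\max H=G(r,0)+\sum_{i=1}^{j}(n-i+1)+\sum_{i=1}^{j}\psi_i(a_i),\qquad\text{where }\psi_i(a)=\max\{xa,\lambda_i\}-a.$$

The differences $\Delta_i(t)=\psi_i(t)-\psi_i(t-1)$ are non-decreasing in $t$ by convexity. They are non-decreasing in $i$ because $\lambda_i$ decreases. We have
$$\sum_i\psi_i(a_i)=\sum_i\psi_i(0)+\sum_{t=1}^{a_j}\ \sum_{i:\,a_i\ge t}\Delta_i(t).$$
Let $\Delta(t)=\sum_{i=1}^j\Delta_i(t)$. Each inner sum above runs over a suffix of the indices. If it is negative, then so are its first term and all omitted terms. Thus it is always at least $\min\{0,\Delta(t)\}$.

Since $\Delta(t)$ is non-decreasing, the values $t\le a_j$ with $\Delta(t)<0$ are $1,\dots,a$ for some $a\ge0$. Therefore $\sum_i\psi_i(a_i)\ge\sum_i\psi_i(a)$, as required.

For the running time, associate with each pair $(a,j)$ the number
$$\max_{d,b}\frac{H(d,b)+h(d+b)}{\mathrm{opt}(d+b)},$$
which does not depend on $\gamma$. It is at least the ratio of $E^aT^jE^{n-a-j}$ minus one, and by (1) it equals $\gamma$ for the pair found above. So a pair that minimizes it is optimal. For fixed $d+b$, the numerator is a concave quadratic in $d$, which can be maximized in constant time. Each of the $O(n^2)$ pairs thus takes time $O(n)$. ∎

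## 5 Many Jobs

We now fix $p$ and $x$ and let $n$ grow. Hidden constants may depend on $p$ and $x$. For $x>2$, define
$$p_0=\frac{(2x-1)(x^3-2x^2+x+1)}{(x+1)(x-2)},\qquad\nu=\frac{x(x-2)^2}{4x^2-4x-2}.$$

**Theorem 9.** *In both models the optimal competitive ratio is $1+\gamma+O(1/n)$, where $\gamma$ is the positive root of*
$$\begin{array}{lll}
\text{(I)}&p\gamma^2+2p\gamma=x,&\text{if }x\le2+1/p;\\[2pt]
\text{(II)}&px^2\gamma^2+(px-x^2+1)\gamma=2(x-1),&\text{if }x>2+1/p\text{ and }p\le p_0;\\[2pt]
\text{(III)}&p\gamma^2+2\big(p+\nu(p+x)\big)\gamma=x,&\text{if }x>2+1/p\text{ and }p>p_0.
\end{array}$$
*In cases (I) and (II), a non-adaptive two-phase strategy attains this bound. In case (III), every adaptive postponing two-phase strategy has ratio at least $1+\gamma+\Omega(1)$ for large $n$.*

The roots in (I) and (II) are the expressions obtained for non-adaptive two-phase strategies in [5, Theorem 2]. There, (II) is used whenever $x\ge2+1/p$. For example, $x=3$ gives $p_0=65/4$. As $p\to\infty$, the product $p\gamma$ then tends to $33/25$, whereas (II) would give $4/3$.

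*Proof.* Since $\mathrm{opt}(\ell)=\Theta(n^2)$, the first claim follows once the minimum value in both models is shown to be $\gamma pn^2/2+O(n)$.

In case (I) we have $\gamma=\sqrt{1+x/p}-1\ge x-2$. By Theorem 5, the minimum value is attained by $E^n$ and equals $G(n,0)=gn^2/2+O(n)$. Equation (I) says that $g=\gamma p$.

Assume from now on that $x>2+1/p$, and measure numbers of jobs as fractions of $n$. Suppose that all tests are at level $an$, and that the answers are $dn$ times $L$ followed by $cn$ times $S$. The relaxed payment is then $n^2\max_{b\ge0}\Phi+O(n)$, where
$$\Phi(a,c,d,b)=(c+d)(1-a)-\frac{c^2}2+xac+xb(1-c-d-b)-\frac{\gamma x(d+b)^2}{2}.$$
With $y=\gamma(d+b)$, the partial derivatives are
$$\begin{aligned}
\Phi_a&=(x-1)c-d,&\Phi_c&=1+(x-1)a-c-xb,\\
\Phi_d&=1-a-xb-xy,&\Phi_b&=x(1-c-d-2b-y).
\end{aligned}$$

*The equilibrium.* We look for a point with
$$\Phi_b=\Phi_c=\Phi_d=0,\qquad\Phi_a\ge0,\qquad a\Phi_a=0.\tag{9}$$
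Let
$$y_0=\frac{x-2}{x(x^2-1)},\qquad y_1=\frac{x-2}{x(x-1)},\qquad\mu=\frac{x(x-2)^2}{x^3-2}=\frac{\nu}{1+\nu}<1.$$
For $0<y\le y_1$, define a point by the first four rows of the following table, and put $\gamma=y/(d+b)$.

| | $0<y\le y_0$ | $y_0\le y\le y_1$ |
|---|---|---|
| $c$ | $x(x-2)(1+y)/(x^3-2)$ | $xy$ |
| $d$ | $(x-1)c$ | $1-2/x-(x-1)y$ |
| $a$ | $c/x-y$ | $0$ |
| $b$ | $(1-xc-y)/2$ | $1/x-y$ |
| $d+b$ | $\big(1-y+\mu(1+y)\big)/2$ | $1-1/x-xy$ |
| $c+d+xb$ | $x\big(1-y-\mu(1+y)\big)/2$ | $(x-1)(2/x-y)$ |

Substitution verifies (9), and the two columns agree at $y_0$. In the first column, $a=x(x^2-1)(y_0-y)/(x^3-2)$. In the second, $\Phi_a=(x^2-1)(y-y_0)$.

We always have $c>0$ and $a,d\ge0$. The equations $\Phi_b=\Phi_c=0$ give $(x-2)(b-a)=a+d+y$. Hence $b\ge a$, and $a+c+d\le1$.

The linear part of $\Phi$ is $c+d+xb$, and the rest is a quadratic form. By (9), we have $a\Phi_a+b\Phi_b+c\Phi_c+d\Phi_d=0$. So Euler's identity shows that the value of $\Phi$ at our point is
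$$\varphi=(c+d+xb)/2.$$

The last two rows of the table are positive and decreasing in $y$. As $y$ goes from $0$ to $y_1$, the parameter $\gamma$ thus increases continuously from $0$ to $x-2$, while $2\varphi/\gamma$ decreases continuously from $\infty$ to $1/(x-2)$. At $y_0$ we have
$$\gamma=\frac{x-2}{x^3-2x^2+x+1}\qquad\text{and}\qquad\frac{2\varphi}{\gamma}=p_0.$$

Since $p>1/(x-2)$, there is a unique $y<y_1$ with $\varphi=\gamma p/2$. It satisfies $y<y_0$ exactly when $p>p_0$. Solving $y=\gamma(d+b)$ in the two columns gives
$$y=\frac{\gamma(1+\mu)}{2+\gamma(1-\mu)}\qquad\text{and}\qquad y=\frac{\gamma(x-1)}{x(1+\gamma x)},$$
which turn $\varphi=\gamma p/2$ into (III) and (II), respectively. So $\gamma$ is the number in the statement, and $\gamma<x-2$ gives $g>1$. Denote the point by $(a^*,c^*,d^*,b^*)$.

*Upper bound.* Execute $\lfloor a^*n\rfloor$ jobs untested, test $\lfloor(c^*+d^*)n\rfloor$ jobs, and execute the rest. This strategy is non-adaptive, and it is two-phase in case (II).

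On the plane given by $a=a^*$ and $c+d=c^*+d^*$, the function $\Phi$ is concave. By (9), it is maximized at our point. Lemma 4(a) thus bounds the value by $\varphi n^2+O(n)$.

*Lower bound.* Let
$$\Psi(a,c,d)=\max_{b\in\mathbb R}\Phi=(c+d)(1-a)-\frac{c^2}{2}+xac+\frac g2\big(1-c-(1+\gamma)d\big)^2-\frac{\gamma xd^2}{2}.$$
Write $\alpha=a-a^*$, $\chi=c-c^*$ and $\delta=d-d^*$, and let $\tau=(x-1)/(x-g)>0$. Expand the quadratic $\Psi$ around $(a^*,c^*,d^*)$. By (9), the linear term is non-negative for $a\ge0$. Therefore
$$\Psi-\varphi\ \ge\ (x-g)\chi(\delta+\tau\alpha)-\alpha\delta+\frac{g-1}{2}\chi^2+\frac g2\delta^2.\tag{10}$$

By Theorem 5, it is enough to consider an adaptive three-phase strategy. Let its tests be at level $an$, and put
$$\bar a=\min\{a,\ a^*+d^*/\tau\},\qquad D=d^*-\tau(\bar a-a^*)\ge0.$$
Use the adversary of Lemma 4(b), answering $L$ to the first $\lceil Dn\rceil$ tests and $S$ afterwards. Let $cn$ and $dn$ count the short and long answers up to the position described in that lemma.

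At that position $1-c-(1+\gamma)d\ge0$, so the real maximizer $b$ of $\Phi$ is non-negative. The payoff is therefore at least $n^2\Psi(a,c,d)-O(n)$. This also holds if no test has been made, since $\Psi(a,0,0)$ does not depend on $a$.

If $\bar a<a$, then $d=0$ and $\Psi$ is non-decreasing in $a$. So we may assume that $a=\bar a$. Up to a rounding error of $O(1/n)$, one of two cases occurs.

*Case 1*, $d=D$. Then $\delta=-\tau\alpha$, and (10) gives $\Psi-\varphi\ge\tau\alpha^2$.

*Case 2*, $c=0$ and $d<D$. Then $\chi=-c^*<0$ and $\delta+\tau\alpha<0$. If both $\alpha$ and $\delta$ are negative, replace $a$ by $a^*$. This does not increase $\Psi$, since $c=0$, and it preserves $\delta+\tau\alpha<0$. We may thus assume that $\alpha\delta\le0$, and (10) gives $\Psi-\varphi\ge(g-1)(c^*)^2/2$.

In both cases the payoff is at least $\varphi n^2-O(n)$, which matches the upper bound.

Finally, in case (III) we have $a^*>0$, while a postponing two-phase strategy has $a=0$. Its payoff then exceeds $\varphi n^2$ by at least
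$$\min\Big\{\tau(a^*)^2,\ \frac{(g-1)(c^*)^2}{2}\Big\}\,n^2-O(n),$$
which proves the last claim. ∎

## 6 Further Questions

Our arguments rely on there being only two job lengths. If a length can be any number in $[p,p+x]$, the strategy must also decide which tested jobs to postpone, and the adversary can use intermediate lengths to make this choice difficult. We do not know whether a single block of tests remains optimal in that setting. The same question arises for job-dependent test durations and for several machines.

Theorem 9 shows that adaptivity improves the ratio by only $O(1/n)$, and it would be good to determine this term. Finally, the input consists of just three numbers, and by Theorem 8 an optimal non-adaptive strategy is described by two. Can it be found with a number of operations polynomial in $\log n$?
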